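\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\Spec}{\operatorname{Spec}}
\def\<{\langle}
\def\>{\rangle}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[lem]{Example}
\numberwithin{equation}{section}

\title{Hypoelliptic random walks by comparison of step sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lebeau and Michel on the spectrum and
the rate of convergence to equilibrium of a hypoelliptic random walk, uniformly
in the step size $h$. It uses no lifting to a nilpotent group and no subelliptic
estimate. It also shows that the rescaled eigenvalues converge monotonically as
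$h\to0$.
\end{abstract}

\tableofcontents

\section{Introduction and Results}

Our aim is to prove by elementary means the results of Lebeau and Michel
\cite{LM} on a random walk driven by H\"ormander vector fields. Their argument
compares this walk with a walk on a nilpotent Lie group. We compare it instead
with the same walk run with a larger step.

Throughout, $M$ is a compact connected manifold without boundary, of dimension
$m\ge1$, and $d\mu$ is a smooth volume form of total mass one. The norm and
scalar product of $L^2=L^2(M,d\mu)$ are written $\|\cdot\|$ and
$\<\cdot,\cdot\>$. Functions are real valued, except when we apply Stone's
theorem. We are given smooth vector fields $X_1,\dots,X_p$ with zero divergence,
so that their flows $e^{sX_k}$ preserve $d\mu$. To a word
$\alpha=(\alpha_1,\dots,\alpha_l)$ of length $|\alpha|=l$ in the letters
$1,\dots,p$ corresponds the bracket
\[
X^\alpha=[X_{\alpha_1},[X_{\alpha_2},\dots[X_{\alpha_{l-1}},X_{\alpha_l}]\dots]].
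\]
We assume H\"ormander's condition. By the Jacobi identity and compactness, it
says that for some integer $\ell$,
\begin{equation}\label{hor}
\operatorname{span}\{X^\alpha(x):|\alpha|\le\ell\}=T_xM\qquad\text{for all }x\in M.
\end{equation}

At each step the walk picks one of the $p$ fields uniformly and follows it for a
time uniformly distributed in $[-h,h]$. Its Markov operator
\[
T_hu(x)=\frac1p\sum_{k=1}^p\frac1{2h}\int_{-h}^hu(e^{sX_k}x)\,ds
\]
is a self-adjoint contraction of $L^2$. We write $t_h^n(x,dy)$ for the kernel of
$T_h^n$, and
\[
g(h)=\inf\{\<(1-T_h)u,u\>:\ \|u\|=1,\ \<u,1\>=0\}
\]
for the spectral gap. The total variation distance of two probabilities is the
supremum of their difference on Borel sets. The main result is Theorem 1.1 of
\cite{LM}.

\begin{thm}\label{thm1}
There are positive constants $h_0,\delta_1,\delta_2,A,C_1,\dots,C_4$ with the
following properties for every $h\in\,]0,h_0]$.

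i) One has $\Spec(T_h)\subset[-1+\delta_1,1]$, the eigenvalue $1$ is simple, and
the spectrum is discrete in $[1-\delta_2,1]$. If
$0\le\lambda\le\delta_2h^{-2}$, then $T_h$ has at most $C_1(1+\lambda)^A$
eigenvalues in $[1-h^2\lambda,1]$, counted with multiplicity.

ii) One has $C_2h^2\le g(h)\le C_3h^2$, and for every integer $n\ge0$,
\begin{equation}\label{TV}
\sup_{x\in M}\|t_h^n(x,\cdot)-\mu\|_{TV}\le C_4e^{-ng(h)}.
\end{equation}
\end{thm}

The same tools identify the limit of the spectrum of $L_h=h^{-2}(1-T_h)$. Let
$\mathcal H^1$ be the space of $u\in L^2$ whose distributional derivatives
$X_1u,\dots,X_pu$ lie in $L^2$. Let $L_0=-\frac1{6p}\sum_kX_k^2$ be the
self-adjoint operator defined by the closed form
\[
\E_0(u)=\frac1{6p}\sum_{k=1}^p\|X_ku\|^2,\qquad u\in\mathcal H^1 .
\]
We shall see that $L_0$ has compact resolvent and that its kernel consists of
the constants. Let $0=\nu_0<\nu_1<\cdots$ be its distinct eigenvalues and $m_j$
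their multiplicities. For $h\ge0$, let $\lambda_0(h)\le\lambda_1(h)\le\cdots$ be
the min-max values of $L_h$. Apart from the monotonicity, the next statement is
Theorem 1.2 of \cite{LM}.

\begin{thm}\label{thm2}
For every $j$, $\lambda_j(h)$ increases to $\lambda_j(0)$ as $h$ decreases to
$0$. In particular $h^{-2}g(h)\to\nu_1$. Let $R,\varepsilon>0$ be such that, for
each $\nu_j\le R$, the interval $[\nu_j-\varepsilon,\nu_j+\varepsilon]$ contains
no other eigenvalue of $L_0$. Then for all small $h>0$,
\[
\Spec(L_h)\,\cap\,]0,R]\subset\bigcup_{j\ge1}[\nu_j-\varepsilon,\nu_j+\varepsilon],
\]
and for each $\nu_j\le R$ the operator $L_h$ has exactly $m_j$ eigenvalues in
$[\nu_j-\varepsilon,\nu_j+\varepsilon]$, counted with multiplicity.
\end{thm}

The only earlier proof we know is that of \cite{LM}. It has two hard steps, both
based on the Rothschild--Stein lifting theorem \cite{RS}. The first bounds a
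power of $T_h$ from below by the average over an anisotropic box. The second
writes a function of bounded energy as a bounded element of $\mathcal H^1$ plus
$O(h)$, using a homogeneous fundamental solution, singular integrals and a
semiclassical calculus on the group. H\"ormander's subelliptic estimate then
supplies compactness and a Sobolev inequality.

We use neither step. In place of the first, we show only that after a fixed
number of moves of size $r$, a fixed fraction of the law has a density bounded
by some power of $1/r$. We do not need to know where this mass lies, so one
differentiation of a Jacobian is enough. In place of the second, we observe that
$L_r\le L_h$ for $h\le r$. This carries the information obtained at every scale
$r\ge h$ over to the walk of step $h$.

Several ingredients are borrowed. The plan of splitting a regular part off a
power of $T_h$ and then applying Nash's method is that of \cite{DLM,LM}; for
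Nash's method in discrete time see \cite{DS}. The equivalence between bracket
conditions and finite order vanishing of Jacobians of iterated maps is due, in
greater generality, to Christ, Nagel, Stein and Wainger \cite{CNSW}. We prove
directly the case we need. Deriving Nash inequalities from averaging operators
at all scales is the pseudo-Poincar\'e method \cite{CS,DS}, and the link between
such families of inequalities and discrete spectrum is studied in \cite{W}. Among
recent related works, Andrieu and Power \cite{AP} use a smoothing kernel
dominated by a Markov chain to transfer Poincar\'e inequalities from Langevin
diffusions. Rey \cite{Rey} obtains finite time total variation estimates for
discrete schemes under H\"ormander's condition by a discrete Malliavin calculus.
No result of these papers is used below.

Section \ref{sec2} contains the computation of the Jacobian, and section
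\ref{sec3} the resulting splitting of the kernel. In section \ref{sec4} we compare
step sizes and obtain the inequality \eqref{key}, from which both theorems are
deduced in section \ref{sec5}. The appendix, which the theorems do not need,
gives an explicit value of $A$. The letter $C$ denotes constants which depend
only on $M$, $\mu$ and the $X_k$.

\section{The Jacobian of a product of flows}\label{sec2}

Set $N=m\ell$. Given a word $w$ of length $N$ and positions
$1\le j_1<\dots<j_m\le N$, define for $s\in\R^N$
\[
\Phi_s=e^{s_NX_{w_N}}\circ\dots\circ e^{s_1X_{w_1}},\qquad
J(x,s)=d\mu\big(\partial_{s_{j_1}}\Phi_s(x),\dots,\partial_{s_{j_m}}\Phi_s(x)\big).
\]
For $D\subset\{1,\dots,N\}$, possibly empty, put
$\partial_D=\prod_{j\in D}\partial_{s_j}$.

\begin{lem}\label{jac}
For every $x_0\in M$ one can choose $w$, $j_1,\dots,j_m$ and $D$ so that
$\partial_DJ(x_0,0)\ne0$.
\end{lem}

\begin{proof}
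By the chain rule, $\partial_{s_j}\Phi_s(x)=d\Phi_s(x)V_j(x,s)$, where
\[
V_j=(e^{s_1X_{w_1}})^*\cdots(e^{s_{j-1}X_{w_{j-1}}})^*X_{w_j}
\]
and the star denotes the pull-back of vector fields. Since $\Phi_s$ preserves
$d\mu$, we get $J=d\mu(V_{j_1},\dots,V_{j_m})$. Recall that the derivative of
$(e^{tX})^*Y$ at $t=0$ is $[X,Y]$. Hence, for $E=\{i_1<\dots<i_l\}$,
\begin{equation}\label{dV}
\partial_EV_j(x_0,0)=
\begin{cases}
X^{(w_{i_1},\dots,w_{i_l},w_j)}(x_0)&\text{if }E\subset\{1,\dots,j-1\},\\
0&\text{otherwise.}
\end{cases}
\end{equation}

Start from $F_0=\{0\}\subset T_{x_0}M$. For $i=1,\dots,m$, take a \emph{shortest}
word $\alpha^i$ such that $X^{\alpha^i}(x_0)\notin F_{i-1}$, and set
$F_i=F_{i-1}+\R X^{\alpha^i}(x_0)$. By \eqref{hor} such a word exists and
$|\alpha^i|\le\ell$. Let $w$ be the concatenation $\alpha^1\cdots\alpha^m$,
followed by arbitrary letters up to length $N$. Let $j_i$ be the position in $w$
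of the last letter of $\alpha^i$, let $D_i$ be the set of positions of its other
letters, and put $D=D_1\cup\dots\cup D_m$. By Leibniz's rule,
\[
\partial_DJ(x_0,0)=\sum_{E_1\sqcup\dots\sqcup E_m=D}
d\mu\big(\partial_{E_1}V_{j_1},\dots,\partial_{E_m}V_{j_m}\big)(x_0,0).
\]
We claim that in a nonzero term $E_i=D_i$ for all $i$. Suppose this is known for
the indices less than $i$. Then the first $i-1$ vectors of the term span
$F_{i-1}$. By \eqref{dV} the elements of $E_i$ are less than $j_i$, and
$D_1,\dots,D_{i-1}$ are already used, so $E_i\subset D_i$. If the inclusion were
strict, the $i$-th vector would be the bracket of a word shorter than
$\alpha^i$. It would then lie in $F_{i-1}$, and the term would vanish. This
proves the claim, and therefore
\[
\partial_DJ(x_0,0)=d\mu\big(X^{\alpha^1}(x_0),\dots,X^{\alpha^m}(x_0)\big)\ne0.\qedhere
\]
\end{proof}

\begin{exa}
For the Heisenberg fields, with $Z=[X_1,X_2]$ central, the word $w$ begins with
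$(1,2,1,2)$. The three vectors are $V_1=X_1$, $V_2=X_2+s_1Z$ and
$V_4=X_2+(s_1+s_3)Z$. Thus $J=s_3\,d\mu(X_1,X_2,Z)$ and $D=\{3\}$.
\end{exa}

\section{Rough bounds on the iterated kernel}\label{sec3}

In this section the step size is called $r$. We set $c=(4p)^{-N}$, and we
identify a kernel with the operator it defines.

\begin{prop}\label{split}
There exist $a,K\ge1$ and $r_0\in\,]0,1]$ such that, for $0<r\le r_0$, one can
find Markov kernels $S_r$ and $\rho_r$ satisfying, for every $x\in M$,
\begin{equation}\label{eqsplit}
t_r^N(x,dy)=cS_r(x,dy)+(1-c)\rho_r(x,dy),\qquad S_r(x,dy)\le Kr^{-a}d\mu(y).
\end{equation}
\end{prop}

We first record what this gives in $L^2$.

\begin{cor}\label{cor}
Let $0<r\le r_0$ and $B=2N/c$. For every $u\in L^2$ and every orthonormal family
$(e_j)$,
\begin{gather}
\<S_ru,u\>\le Kr^{-a}\|u\|_{L^1}^2,\qquad\sum_j\|S_re_j\|^2\le Kr^{-a},\label{HS}\\
\|u\|^2\le B\<(1-T_r)u,u\>+2\<S_ru,u\>.\label{onescale}
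\end{gather}
In particular $S_r$ is Hilbert--Schmidt, hence compact.
\end{cor}

\begin{proof}
The first bound in \eqref{HS} is immediate. If $\sigma_{r,x}$ denotes the density
of $S_r(x,\cdot)$, Bessel's inequality gives
$\sum_j|S_re_j(x)|^2\le\|\sigma_{r,x}\|^2\le Kr^{-a}$. Integration in $x$ gives
the second.

In \eqref{onescale} we may assume by density that $u$ is a bounded Borel
function. By Cauchy--Schwarz,
$(1-c)(\rho_ru)^2\le(1-c)\rho_r(u^2)\le T_r^N(u^2)$. Since $\mu$ is invariant
under $T_r$, integration gives
$\|(1-c)\rho_ru\|\le\sqrt{1-c}\,\|u\|\le(1-c/2)\|u\|$. Moreover
$1-z^N\le N(1-z)$ on $[-1,1]$. Therefore
\[
\|u\|^2-N\<(1-T_r)u,u\>\le\<T_r^Nu,u\>\le c\<S_ru,u\>+(1-c/2)\|u\|^2,
\]
which is \eqref{onescale}.
\end{proof}

\begin{proof}[Proof of proposition \ref{split}]
We need a Markov kernel $S_r$ with $cS_r\le t_r^N$ and
$S_r(x,\cdot)\le Kr^{-a}\mu$; the identity in \eqref{eqsplit} then defines
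$\rho_r$. It suffices to construct $S_r(x,\cdot)$ for $x$ in a neighborhood $U$
of an arbitrary point $x_0$. Indeed, $M$ has a finite Borel partition
subordinate to these neighborhoods, and we take the worst of finitely many
constants.

Apply lemma \ref{jac} at $x_0$ and put $q=\#D$. Choose $U$ and
$r_0,\kappa\in\,]0,1]$ so that, on $U\times[-2r_0,2r_0]^N$, one has
$|\partial_DJ|\ge\kappa$ and $\Phi_s(x)$ stays in a compact subset of one
coordinate chart. For $x\in U$ and $0<r\le r_0$ set
\[
\eta=\kappa(r/2)^q,\qquad G_x=\{s\in[-r,r]^N:\ |J(x,s)|\ge\eta\}.
\]

\medskip\noindent{\bf Step 1: The set $G_x$ is large.}
Let $s\in[-r,0]^N$, and let $\mathbf 1_E\in\R^N$ denote the indicator vector of
$E$. The iterated difference
\[
\sum_{E\subset D}(-1)^{q-\#E}J(x,s+r\mathbf 1_E)
\]
is the integral of $\partial_DJ$ over a $q$-dimensional cube of side $r$. The
integrand has constant sign, so the sum has modulus at least
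$\kappa r^q=2^q\eta$. Hence one of the points $s+r\mathbf 1_E$ lies in $G_x$.
Thus $2^q$ translates of $G_x$ cover $[-r,0]^N$, and its Lebesgue measure
satisfies
\begin{equation}\label{large}
|G_x|\ge(r/2)^N.
\end{equation}
Define $S_r(x,\cdot)$ as the law of $\Phi_s(x)$ for $s$ uniform in $G_x$. It is
measurable in $x$ by Fubini's theorem. The first $N$ fields chosen by the walk
spell the word $w$ with probability $p^{-N}$, so
\[
t_r^N(x,\cdot)\ge p^{-N}(2r)^{-N}|G_x|\,S_r(x,\cdot)\ge cS_r(x,\cdot).
\]

\medskip\noindent{\bf Step 2: The bound on the density.}
Freeze $x$ and all the times except $\tau=(s_{j_1},\dots,s_{j_m})$. Write
$f(\tau)=\Phi_s(x)$, and let $G\subset[-r,r]^m$ be the corresponding slice of
$G_x$. In the chart, the derivatives of $f$ are bounded uniformly in the frozen
variables, and $|\det df|$ is comparable to $|J|$. By Cramer's rule,
\begin{equation}\label{inverse}
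\|df(\tau)^{-1}\|\le C/\eta\qquad(\tau\in G).
\end{equation}
If two distinct points $\tau,\tau'\in G$ have the same image, Taylor's formula
gives $|df(\tau)(\tau'-\tau)|\le C|\tau'-\tau|^2$, and so
\begin{equation}\label{sep}
|\tau'-\tau|\ge\eta/C.
\end{equation}
As $G\subset[-1,1]^m$, a point has at most $C\eta^{-m}$ preimages in $G$. For a
Borel set $\Omega\subset M$, the change of variables formula with multiplicities
now gives
\begin{equation}\label{area}
\eta\,|G\cap f^{-1}(\Omega)|\le\int_{G\cap f^{-1}(\Omega)}|J|\,d\tau
=\int_\Omega\#\big(G\cap f^{-1}(y)\big)\,d\mu(y)\le C\eta^{-m}\mu(\Omega).
\end{equation}
Integrate over the $N-m$ frozen times and divide by $|G_x|$. By \eqref{large} we
obtain $S_r(x,\Omega)\le Cr^{-m}\eta^{-m-1}\mu(\Omega)$. This is the required
bound, with $a=m+(m+1)q$.
\end{proof}

\section{Comparison of the Dirichlet forms}\label{sec4}

For $h>0$ put $\E_h(u)=\<L_hu,u\>$, and extend $\E_0$ by $+\infty$ outside
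$\mathcal H^1$. Both theorems will come from the following inequality.

\begin{prop}\label{propkey}
For $0<r\le r_0$, $0\le h\le r$ and $u\in L^2$,
\begin{equation}\label{key}
\|u\|^2\le Br^2\E_h(u)+2\<S_ru,u\>.
\end{equation}
\end{prop}

For $h=r$ this is \eqref{onescale}. The general case follows at once from part
i) of the next lemma.

\begin{lem}\label{mono}
i) For every $u\in L^2$, the function $h\mapsto\E_h(u)$ is nonincreasing on
$[0,\infty[$ and tends to $\E_0(u)$ as $h\to0$.

ii) For every $h\ge0$, $\E_h(u)=0$ if and only if $u$ is constant.

iii) For every $h>0$, $T_h\ge-1/2$.
\end{lem}

\begin{proof}
The operators $u\mapsto u\circ e^{sX_k}$ form a strongly continuous unitary
group $e^{isH_k}$. A dense invariant subspace on which such a group is
differentiable is a core for its generator \cite[Theorem VIII.10]{RSi}. This
applies to $C^\infty(M)$, so $H_k$ is the adjoint of $-iX_k|_{C^\infty(M)}$. In
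other words $H_k=-iX_k$, with domain $\{u\in L^2:X_ku\in L^2\}$.

Let $\pi_u$ be the average of the spectral measures of $u$ for the $p$ operators
$H_k$. It does not depend on $h$. The spectral theorem, applied to each $H_k$
separately, gives
\[
\<T_hu,u\>=\int_\R\frac{\sin h\xi}{h\xi}\,d\pi_u(\xi).
\]
Since $\sin z/z\ge-1/2$, iii) follows. We also get, for all $h\ge0$,
\begin{equation}\label{spectral}
\E_h(u)=\int_\R\xi^2\psi(h\xi)\,d\pi_u(\xi),\qquad
\psi(z)=\frac{z-\sin z}{z^3},\quad\psi(0)=\frac16 .
\end{equation}
The function $\psi$ is even, continuous and positive. For $z>0$,
\[
\psi'(z)=-\frac{2+\cos z}{z^4}\,\theta(z),\qquad
\theta(z)=z-\frac{3\sin z}{2+\cos z},\qquad
\theta'(z)=\Big(\frac{1-\cos z}{2+\cos z}\Big)^2 .
\]
As $\theta(0)=0$, we have $\theta\ge0$ on $[0,\infty[$; this is the classical
Cusa--Huygens inequality. So $\psi$ is nonincreasing there, and i) follows from
\eqref{spectral} and monotone convergence.

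Finally, if $\E_h(u)=0$, then $\pi_u$ is carried by $\{0\}$, so $X_ku=0$ for all
$k$. Hence $X^\alpha u=0$ in the sense of distributions for every word $\alpha$.
By \eqref{hor} we get $du=0$, and $u$ is constant since $M$ is connected. The
converse is clear.
\end{proof}

\section{Proof of theorems \ref{thm1} and \ref{thm2}}\label{sec5}

We use \eqref{key} three times. The Hilbert--Schmidt bound on $S_r$ counts the
eigenvalues, the $L^1$ bound gives the convergence to equilibrium, and the
compactness of $S_r$ gives the limit $h\to0$.

\subsection{Proof of theorem \ref{thm1}}

\noindent{\bf Step 1: The spectrum.}
Let $\beta=\min(r_0^2,1/(2B))$, and let $h,\lambda\ge0$ satisfy
$h^2(1+\lambda)\le\beta$. Define $r>0$ by $r^2=\beta/(1+\lambda)$. Then
$h\le r\le r_0$ and $Br^2\lambda\le1/2$. A unit vector $u$ in the range of the
spectral projector $\mathbf 1_{[0,\lambda]}(L_h)$ has $\E_h(u)\le\lambda$, so
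\eqref{key} forces $\|S_ru\|\ge1/4$. Applying \eqref{HS} to an orthonormal basis
of this range, we find
\begin{equation}\label{weyl}
\operatorname{rank}\mathbf 1_{[0,\lambda]}(L_h)\le16Kr^{-a}=C_1(1+\lambda)^{a/2}
\qquad\text{if }h^2(1+\lambda)\le\beta .
\end{equation}
Take $\delta_2=\beta/3$ and $h_0^2\le\beta/3$. For $0<h\le h_0$, the bound
\eqref{weyl} holds for all $\lambda\le2\delta_2h^{-2}$. Together with parts ii)
and iii) of lemma \ref{mono}, this proves part i) of the theorem, with
$\delta_1=1/2$ and $A=a/2$. For $h=0$, \eqref{weyl} holds for every $\lambda$,
so $L_0$ has compact resolvent. Its kernel consists of the constants by lemma
\ref{mono}.

\medskip\noindent{\bf Step 2: The gap.}
Since $1$ is a simple isolated eigenvalue of $T_{h_0}$, we have $g(h_0)>0$. For
$0<h\le h_0$, take the infimum in $\E_{h_0}\le\E_h\le\E_0$ over unit vectors of
mean zero. This gives
\begin{equation}\label{gap}
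0<h_0^{-2}g(h_0)\le h^{-2}g(h)\le\nu_1,
\end{equation}
which is the two-sided bound on the gap. From now on we write $g=g(h)$, and we
decrease $h_0$ so that, for $h\le h_0$,
\begin{equation}\label{small}
g\le1/2,\qquad(1-c)e^{Ng}\le1-c/2 .
\end{equation}

\medskip\noindent{\bf Step 3: Walks started from a density.}

\begin{lem}\label{nash}
If $0<h\le h_0$ and $u$ is a probability density with $u\le Kh^{-a}$, then
$\|T_h^nu-1\|_{L^1}\le Ce^{-ng}$ for all $n\ge0$.
\end{lem}

\begin{proof}
Each $T_h^nu$ is a probability density. The sequence $y_n=\|T_h^nu\|^2$ is
nonincreasing, and $y_0\le Kh^{-a}$. Since $-1/2\le T_h\le1$, we have
$1-T_h\le2(1-T_h^2)$, whence $h^2\E_h(T_h^nu)\le2(y_n-y_{n+1})$. So \eqref{key}
and \eqref{HS} give
\[
y_n\le2B(r/h)^2(y_n-y_{n+1})+2Kr^{-a}\qquad(h\le r\le r_0).
\]
Fix such an $r$ and consider the indices $n$ for which
\begin{equation}\label{layer}
4Kr^{-a}<y_n\le4K(r/2)^{-a}.
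\end{equation}
For each of them $y_n-y_{n+1}\ge Kr^{-a}h^2/(Br^2)$, and these decrements add up
to at most $4K(r/2)^{-a}$. Thus at most $2^{a+2}B(r/h)^2$ indices satisfy
\eqref{layer}.

Let $l\ge0$ be the largest integer with $2^lh\le r_0$. Summing over
$r=2h,4h,\dots,2^lh$, we see that the number $n_0$ of indices with
$y_n>4K(2^lh)^{-a}$ is at most $C4^l$. Therefore
\[
n_0\le Ch^{-2},\qquad y_{n_0}\le4K(r_0/2)^{-a}.
\]
On functions of mean zero, $T_h$ has norm at most $\max(1-g,1/2)=1-g$. Hence for
$n\ge n_0$,
\[
\|T_h^nu-1\|_{L^1}\le\|T_h^{n-n_0}(T_h^{n_0}u-1)\|\le e^{-(n-n_0)g}\,y_{n_0}^{1/2}.
\]
For $n<n_0$ the left side is at most $2$. Since $n_0g\le C$ by \eqref{gap}, the
lemma follows in both cases.
\end{proof}

\noindent{\bf Step 4: Walks started from a point.}
Let $\Delta_n$ be the left side of \eqref{TV}. By \eqref{eqsplit} with $r=h$,
\[
t_h^{N+n}(x,\cdot)=c\int S_h(x,dy)\,t_h^n(y,\cdot)+(1-c)\int\rho_h(x,dy)\,t_h^n(y,\cdot).
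\]
As $T_h$ is symmetric, the first integral is the measure with density
$T_h^n\sigma_{h,x}$, to which lemma \ref{nash} applies. The second is within
$\Delta_n$ of $\mu$. Thus
\[
\Delta_{n+N}\le Ce^{-ng}+(1-c)\Delta_n .
\]
By \eqref{small}, the numbers $b_n=e^{ng}\Delta_n$ satisfy
$b_{n+N}\le C+(1-c/2)b_n$, and $b_n\le e^{N/2}$ for $n<N$. By induction,
$b_n\le\max(e^{N/2},2C/c)$ for all $n$. This is \eqref{TV}, and theorem
\ref{thm1} is proved.\qed

\subsection{Proof of theorem \ref{thm2}}

We follow the usual argument for increasing families of forms (compare
\cite{Si}), with \eqref{key} as the source of compactness. Fix $j\ge0$ and recall
that
\[
\lambda_j(h)=\inf_{\dim F=j+1}\ \sup_{u\in F,\ \|u\|=1}\E_h(u).
\]
By lemma \ref{mono}, $\lambda_j(h)$ increases to a limit
$\Lambda\le\lambda_j(0)$ as $h$ decreases to $0$. For small $h$ we have
$\Lambda<\delta_2h^{-2}$. By theorem \ref{thm1} and the min-max principle,
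$\lambda_0(h),\dots,\lambda_j(h)$ are then eigenvalues of $L_h$. Choose
corresponding orthonormal eigenfunctions $e_{0,h},\dots,e_{j,h}$, and a sequence
$h\to0$ along which each $e_{i,h}$ has a weak limit $e_i$ in $L^2$.

Let $z\in\R^{j+1}$ be a unit vector, and put $u_h=\sum z_ie_{i,h}$ and
$u=\sum z_ie_i$. Fix $r\in\,]0,r_0]$. For $h\le r$ we have
$\E_r(u_h)\le\E_h(u_h)\le\Lambda$. The bounded nonnegative form $\E_r$ is weakly
lower semicontinuous, so $\E_r(u)\le\Lambda$, and hence
$\E_r(u_h-u)\le4\Lambda$. Since $S_r$ is compact, $S_r(u_h-u)\to0$ in $L^2$.
Now \eqref{key}, with both scales equal to $r$, gives
\[
\limsup_{h\to0}\|u_h-u\|^2\le4B\Lambda r^2 .
\]
Letting $r\to0$, we obtain $\|u\|=1$ and, by lemma \ref{mono},
$\E_0(u)\le\Lambda$. This holds for every unit vector $z$. So $e_0,\dots,e_j$ are
orthonormal, and their span shows that $\lambda_j(0)\le\Lambda$. We have proved
that $\lambda_j(h)\to\lambda_j(0)$. The case $j=1$ reads $h^{-2}g(h)\to\nu_1$.

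Finally, choose $k$ with $\lambda_k(0)>R+\varepsilon$. For small $h$ we also have
$\lambda_k(h)>R+\varepsilon$. The spectrum of $L_h$ in $[0,R+\varepsilon]$, with
multiplicities, then consists of those of
$\lambda_0(h)=0,\lambda_1(h),\dots,\lambda_{k-1}(h)$ which lie in this interval.
The remaining assertions follow from the convergence of these $k$ numbers.\qed

\section{Appendix}

Theorem \ref{thm1} leaves the exponent $A$ unspecified, so we counted preimages
crudely in \eqref{area}. A finer count gives a geometric exponent. Let $n_l(x)$
be the dimension of the span of the $X^\alpha(x)$ with $|\alpha|\le l$, let
$n_0(x)=0$, and put
\[
Q(x)=\sum_{l=1}^{\ell}l\,\big(n_l(x)-n_{l-1}(x)\big),\qquad
Q_M=\max_{x\in M}Q(x)\le m\ell .
\]

\begin{lem}
One can take $a=Q_M$ in proposition \ref{split}, and hence $A=Q_M/2$ in theorem
\ref{thm1}.
\end{lem}

\begin{proof}
In lemma \ref{jac}, exactly $n_l(x_0)$ of the words $\alpha^i$ have length at
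most $l$. Thus $m+q=\sum_i|\alpha^i|=Q(x_0)$. It is enough to show that, for
small $r$, every point $y$ has at most $(2q+1)^m$ preimages in $G$. Indeed,
\eqref{area} then yields
$S_r(x,\Omega)\le Cr^{-m}\eta^{-1}\mu(\Omega)\le Cr^{-Q_M}\mu(\Omega)$.

Let $P$ be the Taylor polynomial of $f$ of degree $2q+1$ at $\tau=0$. On
$[-2r,2r]^m$ we have $f-P=O(r^{2q+2})$ and $df-dP=O(r^{2q+1})$, uniformly in the
frozen variables. Let $\tau\in G$ satisfy $f(\tau)=y$, and consider
\[
\Theta(z)=z-df(\tau)^{-1}(P(z)-y)
\]
on the closed ball of center $\tau$ and radius $r^{q+1}$. By \eqref{inverse},
$d\Theta=O(r)$ on this ball and $\Theta(\tau)-\tau=O(r^{q+2})$. For small $r$,
$\Theta$ is therefore a contraction of the ball into itself. Its fixed point
solves $P(z)=y$, and $dP$ is invertible there because $\|d\Theta\|<1$. By
\eqref{sep}, the balls attached to distinct preimages are disjoint for small
$r$. By B\'ezout's theorem, $m$ polynomial equations of degree at most $2q+1$ in
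$m$ unknowns have at most $(2q+1)^m$ nondegenerate solutions. This gives the
required count.
\end{proof}

For comparison, the proof in \cite{LM} gives $A=m/(2s)$ whenever
$\mathcal H^1\subset H^s(M)$. For the Rothschild--Stein exponent $s=1/\ell$ this
is $m\ell/2\ge Q_M/2$.

\end{document}
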